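\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathsf{F}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ZF}{\mathsf{ZF}}

\title[Subbases of Locally Compact Sober Spaces]{Lattice-Free Duality without Stability: Subbases of Locally Compact Sober Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bice and Kubi\'s showed that subbases of stably locally compact spaces are dual to certain relations on finite sets. We remove the stability hypothesis: arbitrary subbases of arbitrary locally compact sober spaces are dual to Scott relations carrying a second relation, subject to four finitary axioms. We show that no choice of relation takes their tight spectrum beyond the stable case, and that our second relation cannot be cut down to intersections of bounded size. We also determine the exact strength of the duality over $\ZF$. The stable case is equivalent to the Boolean prime ideal theorem. The general case, and with it Hofmann-Lawson duality, is equivalent to the prime ideal theorem together with dependent choice.
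\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}

Stone duality \cite{Sto36} trades a space for a structure carried by some of its open sets. Its extensions can be compared by how many spaces they cover and by how little they ask of the open sets. Hofmann and Lawson \cite{HL78} cover all locally compact sober spaces, but use the entire topology and its infinite joins. Taylor \cite{Tay06}, Kawai \cite{Kaw21} and Bice \cite{Bic21} cover the same spaces, or their locales, with finitary structure on a basis.

Bice and Kubi\'s \cite{BK20} ask for less. Following Wallman \cite{Wal38} and Vickers \cite{Vic04}, they take an arbitrary subbasis $S$ and record only the cover relation
\[F\vdash G\qquad\Leftrightarrow\qquad\bigcap F\Subset\bigcup G\]
between its finite subsets, where $\Subset$ is the way-below relation. They axiomatise these relations, rebuild the space from the `tight' subsets of $S$ and obtain a duality of categories \cite[Theorem 4.11]{BK20}. The price is that the space must be \emph{stably} locally compact. This excludes spaces as simple as the line with two origins, for which the construction returns a larger, stable space. Three questions arise.
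\begin{enumerate}
\item Is there a finitary duality for arbitrary subbases without stability?
\item How much of \cite{BK20} has to change, and can local compactness be dropped too?
\item Is the general case really stronger than the stable one?
\end{enumerate}

We answer the first question positively. In place of $\vdash$ we use the two relations
\[F\vDash G\quad\Leftrightarrow\quad\bigcap F\subseteq\bigcup G\qquad\text{and}\qquad F\prec G\quad\Leftrightarrow\quad\bigcap F\Subset\bigcap G.\]
Four axioms characterise the pairs that come from subbases of locally compact sober spaces. The pair determines the space, and this extends to a duality for all partial continuous maps with open domains (Theorem~\ref{Duality}). The duality of Bice and Kubi\'s is recovered on the stable spaces.

For the second question, we show that both the spectrum and the data have to change. A locally compact sober space is a tight spectrum for all of its subbases only if it is stable, whatever relations are used (Theorem~\ref{TightLimit}). For any $n$, continuum many different spaces can agree on all inclusions and on all compact containments in unions of $n$-fold intersections (Theorem~\ref{Width}). Local compactness, on the other hand, is forced by the way such dualities record maps (Proposition~\ref{Necessity}).

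The third question has an exact answer over $\ZF$ (Theorem~\ref{Choice}). The stable case is equivalent to the Boolean prime ideal theorem $\BPI$, while the general case is equivalent to $\BPI$ together with dependent choice $\DC$, which is strictly stronger. The same proof shows that $\BPI+\DC$ is equivalent to the spatiality of continuous frames, the heart of Hofmann-Lawson duality.

\subsection*{Related Work}

The closest dualities without stability are those of \cite{Tay06}, \cite{Kaw21} and \cite{Bic21}. Our axioms for objects and morphisms are adapted from the interpolation, Wilker and intersection rules found there. Applied to a subbasis, those dualities first pass to a basis and describe the way-below relation between finite unions of finite intersections. Our point is that two relations on the finite subsets of $S$ already suffice, and that the right side of $\prec$ cannot be bounded. With the full axiom of choice, our representation theorem could also be derived from \cite{Bic21} or \cite{HL78} by way of the generated lattice. We give a direct proof, which keeps track of the choice used.

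Scott relations with an additional approximating relation occur in the work of Coquand and Zhang \cite{CZ03} and Kawai \cite{Kaw20}. There the second relation again compares meets with joins, and the spaces are stably compact. The operator $c$ in \S\ref{Representation} reflects the known fact that continuous lattices are retracts of algebraic ones \cite[VII.2.3]{Joh82}.

It is known that $\BPI+\DC$ suffices to make continuous frames spatial, and that $\BPI$ is necessary. See \cite{Ban85}, \cite{BE93} and \cite{Ern07} for this circle of ideas. Our proof of Theorem~\ref{Separation} follows the pattern of Banaschewski's passage from prime ideals to prime elements \cite{Ban85}. As far as we know, the necessity of $\DC$ is new.

\section{Preliminaries}

Our notation mostly follows \cite{BK20}. Write $\F S$ for the set of finite subsets of $S$, and put $\one G=\{\{g\}:g\in G\}$. The \emph{selections} of $\mathcal G\in\F\F S$ are the members of
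\[\mathcal G_\between=\{K\in\F S:\forall G\in\mathcal G\ (K\cap G\neq\emptyset)\}.\]
A relation ${\sqsubset}\subseteq\F S\times\F R$ pulls each $\mathcal Q\subseteq\F R$ back to
\[\mathcal Q^\sqsupset=\{F\in\F S:\exists G\in\mathcal Q\ (F\sqsubset G)\}.\]
Superscripts are applied from left to right. For $G\in\F R$, including $G=\emptyset$, we abbreviate $\{G\}^\sqsupset$ to $G^\sqsupset$.

Given a family $(a_s)_{s\in S}$ in a frame $L$, along with $F,G\in\F S$ and $\mathcal Q\subseteq\F S$, let
\[a_F=\bigwedge_{f\in F}a_f,\qquad a^G=\bigvee_{g\in G}a_g,\qquad a_{\mathcal Q}=\bigvee_{F\in\mathcal Q}a_F.\]
The symbol $a_\emptyset$ always means the top element. For finite $\mathcal G$, distributivity gives
\begin{equation}\label{Distributivity}
a_{\mathcal G}=\bigwedge_{K\in\mathcal G_\between}a^K,
\end{equation}
where only the finitely many $K\subseteq\bigcup\mathcal G$ matter. The family \emph{generates} $L$ if every element has the form $a_{\mathcal Q}$. A \emph{subbasis} of a space $X$ is a family $(X_s)_{s\in S}$ generating its frame of open sets $\mathsf OX$. It may have repetitions and need not cover $X$. For $x\in X$, put $S_x=\{s\in S:x\in X_s\}$.

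We write $a\ll b$ if, whenever $b\leq\bigvee A$, we have $a\leq\bigvee B$ for some finite $B\subseteq A$. In $\mathsf OX$ this is written $\Subset$. A frame is \emph{continuous} if $b=\bigvee_{a\ll b}a$ for all $b$, and \emph{spatial} if it is isomorphic to some $\mathsf OX$. A space is \emph{core compact} if $\mathsf OX$ is continuous. This holds if $X$ is \emph{locally compact}, i.e. if each point has a base of compact neighbourhoods. A space is \emph{sober} if each irreducible closed set is the closure of a unique point. A locally compact sober space is \emph{stably locally compact} if, for all open $O$, $M$ and $N$,
\[O\Subset M,N\qquad\Rightarrow\qquad O\Subset M\cap N.\]

Unless stated otherwise, we work in $\ZF+\BPI+\DC$. Recall that $\BPI$ is equivalent to the existence of ultrafilters extending proper filters, and to the compactness of all Cantor cubes $2^I$ (see \cite{Her06}). We also use the Bourbaki-Witt theorem \cite{Bou49}, which needs no choice: if non-empty chains in a poset have suprema and $f(p)\geq p$ for all $p$, then $f$ has a fixed point above each element.

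\section{Approximation Systems}\label{Systems}

Nothing in this section uses any choice.

\subsection{The Axioms}

A \emph{Scott relation} \cite{Sco74} is a relation $\vDash$ on $\F S$ such that $\{s\}\vDash\{s\}$, for all $s\in S$, and
\[F\vDash G\qquad\Leftrightarrow\qquad F\cup\{s\}\vDash G\quad\text{and}\quad F\vDash G\cup\{s\}.\]
The $\Rightarrow$ part is \emph{monotonicity} and the $\Leftarrow$ part is the \emph{cut rule}. For $\mathcal Q\subseteq\F S$, define
\[F\lhd\mathcal Q\qquad\Leftrightarrow\qquad\exists\mathcal G\in\F\mathcal Q\ \forall K\in\mathcal G_\between\ (F\vDash K).\]
Note that $F\lhd\one G$ means $F\vDash G$, while $F\lhd\{G\}$ means $F\vDash\{g\}$ for all $g\in G$. In particular, $F\lhd\{G\}$ whenever $G\subseteq F$.

\begin{dfn}
An \emph{approximation system} $(S,\vDash,\prec)$ consists of a Scott relation $\vDash$ and a relation $\prec$ on $\F S$ such that, for all $F,G\in\F S$ and $\mathcal H\in\F\F S$,
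\begin{align*}
\tag{Inclusion}\label{Inclusion}F\prec G\qquad&\Rightarrow\qquad F\lhd\{G\}.\\
\tag{Gluing}\label{Gluing}F\lhd G^\succ\qquad&\Rightarrow\qquad F\prec G.\\
\tag{Shrinking}\label{Shrinking}F\prec G\lhd\mathcal H\qquad&\Rightarrow\qquad F\lhd\mathcal H^{\succ\succ}.\\
\tag{Exhaustion}\label{Exhaustion}\forall H\prec F\ (H\vDash G)\qquad&\Rightarrow\qquad F\vDash G.
\end{align*}
The system is \emph{stable} if $F\prec G,H$ always implies $F\prec G\cup H$.
\end{dfn}

Once $\lhd$ is expanded, these axioms quantify over finite sets only.

\subsection{Examples}

\begin{xpl}[Frames and Spaces]\label{Frames}
Let $(a_s)_{s\in S}$ generate a continuous frame. The \emph{induced} relations are
\[F\vDash G\quad\Leftrightarrow\quad a_F\leq a^G\qquad\text{and}\qquad F\prec G\quad\Leftrightarrow\quad a_F\ll a_G.\]
Distributivity makes $\vDash$ a Scott relation, and \eqref{Distributivity} shows that
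\begin{equation}\label{FiniteCover}
F\lhd\mathcal Q\qquad\Leftrightarrow\qquad\exists\mathcal G\in\F\mathcal Q\ (a_F\leq a_{\mathcal G}).
\end{equation}
Any $b\ll a_G$ is a join of elements $a_F$, each with $F\prec G$. So continuity gives $a_{\mathcal Q}=a_{\mathcal Q^\succ}=a_{\mathcal Q^{\succ\succ}}$, which yields \eqref{Shrinking} and \eqref{Exhaustion}. As a finite join of elements way below $b$ is way below $b$, it also yields
\begin{equation}\label{WayBelow}
F\lhd\mathcal Q^\succ\qquad\Leftrightarrow\qquad a_F\ll a_{\mathcal Q},
\end{equation}
and hence \eqref{Gluing}. As \eqref{Inclusion} is clear, we have an approximation system. In particular, every subbasis of a core compact space induces one.
\end{xpl}

Next we recall the structures of \cite{BK20}. Given a monotone relation $\vdash$ on $\F S$, call $F$ \emph{bounded} if $F\vdash K$ for some $K$, and define
\begin{align*}
F\prec G\qquad&\Leftrightarrow\qquad F\text{ is bounded and }F\vdash\{g\}\text{ for all }g\in G.\\
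F\Vdash G\qquad&\Leftrightarrow\qquad H\vdash G\text{ for all }H\prec F.
\end{align*}
Write $F\vdash_\between\mathcal H$ if $F\vdash K$ for all $K\in\mathcal H_\between$, and likewise for $\Vdash$. Then $\vdash$ is a \emph{cover relation} \cite[Definition 2.18]{BK20} if the following hold, with $\mathcal H$ ranging over $\F\F S$.
\begin{enumerate}
\item[(C1)] If $F\vdash_\between\mathcal H$, and $H\vdash G$ for all $H\in\mathcal H$, then $F\vdash G$.
\item[(C2)] If $F\vdash G$ then $F\vdash_\between\mathcal H$ for some $\mathcal H\subseteq(\one G)^\succ$.
\item[(C3)] If $F\Vdash_\between\mathcal H$, and $H\vdash G$ for all $H\in\mathcal H$, then $F\vdash G$.
\end{enumerate}
In this case $\Vdash$ is a Scott relation containing $\vdash$ \cite[Proposition 2.17]{BK20}.

\begin{prp}\label{CoverRelations}
If $\vdash$ is a cover relation then $(S,\Vdash,\prec)$ is a stable approximation system, and $F\vdash G$ is equivalent to $F\lhd(\one G)^\succ$.
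\end{prp}

\begin{proof}
The last assertion follows from (C2) and (C3). Stability is clear, and so is \eqref{Inclusion}, as $\Vdash$ contains $\vdash$. For \eqref{Gluing}, say $F\Vdash_\between\mathcal H\subseteq G^\succ$. By monotonicity, there is a single $K$ with $H\vdash K$ for all $H\in\mathcal H$. So (C3) gives $F\vdash K$, as well as $F\vdash\{g\}$ for all $g\in G$, i.e. $F\prec G$.

For the other axioms we claim that, when $F$ is bounded,
\begin{equation}\label{Refine}
F\vdash_\between\mathcal H\qquad\Rightarrow\qquad\exists\mathcal J\in\F(\mathcal H^\succ)\ (F\vdash_\between\mathcal J).
\end{equation}
Take $K_0$ with $F\vdash K_0$ and list the selections $K_1,\ldots,K_n\subseteq\bigcup\mathcal H$ of $\mathcal H$. By (C2), we have finite $\mathcal J_i\subseteq(\one K_i)^\succ$ with $F\vdash_\between\mathcal J_i$. Let $\mathcal J$ consist of the unions $J_0\cup\cdots\cup J_n$ with $J_i\in\mathcal J_i$. Every selection of $\mathcal J$ is a selection of some $\mathcal J_i$, so $F\vdash_\between\mathcal J$. Each $J\in\mathcal J$ is bounded, and $\{s:J\vdash\{s\}\}$ meets $K_1,\ldots,K_n$ and hence contains a member of $\mathcal H$. This proves the claim.

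If $F\prec G\lhd\mathcal H$ then $F\vdash_\between\mathcal H$, by the definition of $\Vdash$, and two applications of \eqref{Refine} give \eqref{Shrinking}. Finally, say $J\Vdash G$ for all $J\prec F$, and take $H\prec F$. Then $H\vdash_\between\{F\}$, so \eqref{Refine} gives finite $\mathcal I\subseteq F^{\succ\succ}$ with $H\vdash_\between\mathcal I$. Each $I\in\mathcal I$ satisfies $I\prec J\Vdash G$, for some $J$, and hence $I\vdash G$. Thus $H\vdash G$, by (C1). This shows that $F\Vdash G$, proving \eqref{Exhaustion}.
\end{proof}

\section{Topological Representation}\label{Representation}

Fix an approximation system $(S,\vDash,\prec)$. We will use $\DC$ only once, in Proposition~\ref{FirmExists}, and only when the system is not stable.

\subsection{Round Primes}

\begin{dfn}
We call $T\subseteq S$ \emph{prime} or \emph{round} if, respectively, for all $F,G\in\F S$,
\begin{align*}
\tag{Prime}T\supseteq F\vDash G\qquad&\Rightarrow\qquad T\cap G\neq\emptyset.\\
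\tag{Round}G\subseteq T\qquad&\Rightarrow\qquad\exists H\in\F T\ (H\prec G).
\end{align*}
\end{dfn}

Roundness is required of all finite subsets of $T$, not just singletons. This is where we depart from \cite{BK20}, where $T$ is called \emph{tight} for a relation $\vdash$ if, for all $G\in\F S$,
\[\tag{Tight}T\cap G\neq\emptyset\qquad\Leftrightarrow\qquad\exists F\in\F T\ (F\vdash G).\]

\begin{xpl}\label{TightRound}
For a cover relation $\vdash$, the round primes of $(S,\Vdash,\prec)$ are the non-empty tight sets. Indeed, a round prime is tight because $\Vdash$ contains $\vdash$ and $H\prec\{g\}$ implies $H\vdash\{g\}$. It contains a bounded set $H\prec\emptyset$, so it is non-empty. Conversely, say $T$ is tight, $t\in T$ and $G\in\F T$. Then we have $H\in\F T$ with $H\vdash\{g\}$ for all $g\in G\cup\{t\}$, so $H\prec G$. If also $G\Vdash K$ then $H\vdash K$, so $T$ meets $K$.
\end{xpl}

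Let $P$ be the set of all primes. It is a closed subset of the Cantor cube $2^S$, and we give it this compact topology. Put $P_s=\{T\in P:s\in T\}$. We call sets of the form $P_{\mathcal Q}$ \emph{positive}. They are open and are closed under unions and finite intersections. When $\mathcal G$ is finite, $P_{\mathcal G}$ is also compact. The following is a form of Scott's completeness theorem \cite{Sco74}.

\begin{prp}\label{Completeness}
We have $F\lhd\mathcal Q$ if and only if $P_F\subseteq P_{\mathcal Q}$.
\end{prp}

\begin{proof}
By compactness and \eqref{Distributivity}, it suffices to show that $F\vDash K$ is equivalent to $P_F\subseteq P^K$. One direction is the definition of a prime. For the other, say $F\nvDash K$, so that $F\cap K=\emptyset$. For finite $E\supseteq F\cup K$, consider the closed set
\[Z_E=\{T\subseteq S:F\subseteq T\subseteq S\setminus K\text{ and }T\cap E\nvDash E\setminus T\}.\]
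It is non-empty, since the cut rule lets us add the remaining elements of $E$ one at a time to one side of $F\nvDash K$. By monotonicity, $Z_E$ shrinks as $E$ grows. Any $T\in\bigcap_EZ_E$ is a prime in $P_F\setminus P^K$.
\end{proof}

\begin{prp}\label{Operator}
The formula $cP_{\mathcal Q}=P_{\mathcal Q^\succ}$ defines an operator on positive sets which preserves unions and satisfies $ccU=cU\subseteq U$. If the system is stable then also $c(U\cap V)=cU\cap cV$.
\end{prp}

\begin{proof}
By \eqref{Inclusion}, $P_{\mathcal Q^\succ}\subseteq P_{\mathcal Q}$. If $P_{\mathcal Q}\subseteq P_{\mathcal R}$ then $G\lhd\mathcal R$ for all $G\in\mathcal Q$, so \eqref{Shrinking} gives
\[P_{\mathcal Q^\succ}\subseteq P_{\mathcal R^{\succ\succ}}\subseteq P_{\mathcal R^\succ}.\]
Thus $c$ is well defined, and taking $\mathcal Q=\mathcal R$ shows that it is idempotent. It preserves unions because $\mathcal Q\mapsto\mathcal Q^\succ$ does.

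Now assume stability and take $T\in cP_G\cap cP_H$. Then we have $F\in\F T$ with $P_F\subseteq cP_G\cap cP_H$. By \eqref{Gluing}, $F\prec G,H$, so $F\prec G\cup H$ and $T\in c(P_G\cap P_H)$. The general case follows by taking unions.
\end{proof}

Note that a prime $T$ is round precisely when $T\in U$ implies $T\in cU$, for all positive $U$. Accordingly, call a closed set $C\subseteq P$ \emph{firm} if, for all positive $U$,
\[\tag{Firm}C\subseteq U\qquad\Rightarrow\qquad C\subseteq cU.\]

\begin{prp}\label{FirmExists}
If $F\prec G$ then $P_F\subseteq C\subseteq P_G$ for some firm $C$.
\end{prp}

\begin{proof}
Let $\mathscr V$ consist of the sets $V=P_{\mathcal G}$, with $\mathcal G$ finite, such that $P_F\subseteq cV$. Then $P_G\in\mathscr V$. For any $V=P_{\mathcal G}\in\mathscr V$, the compact set $P_F$ lies in the directed union
\[cV=ccV=\bigcup\{cP_{\mathcal H}:\mathcal H\in\F(\mathcal G^\succ)\}.\]
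So some $W\in\mathscr V$ satisfies $W\subseteq cV$.

We claim that there is a down-directed $\mathscr W\subseteq\mathscr V$ which contains $P_G$ and contains such a $W$ for each of its members $V$. In general, $\DC$ gives $V_0=P_G,V_1,V_2,\ldots$ in $\mathscr V$ with $V_{n+1}\subseteq cV_n\subseteq V_n$, and these form $\mathscr W$. In the stable case, $\mathscr V$ is closed under pairwise intersections and we simply take $\mathscr W=\mathscr V$.

Let $C=\bigcap\mathscr W$, so $P_F\subseteq C\subseteq P_G$. If $U\supseteq C$ is positive then compactness gives $V\in\mathscr W$ with $V\subseteq U$. Taking $W\in\mathscr W$ with $W\subseteq cV$, we get $C\subseteq W\subseteq cU$.
\end{proof}

\begin{thm}\label{Separation}
If $C$ is firm, $U_0$ is positive and $C\nsubseteq U_0$, then $C\setminus U_0$ contains a round prime.
\end{thm}

\begin{proof}
Let $\mathscr D$ be the set of positive $U$ with $C\nsubseteq U$. As $C$ is compact, $\mathscr D$ is closed under unions of non-empty chains. We can pick $T_U\in C\setminus U$ for all $U\in\mathscr D$ simultaneously, since these requirements define closed subsets of the cube $(2^S)^{\mathscr D}$ with the finite intersection property. For $U\in\mathscr D$, put
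\[U'=\bigcup\{V:V\text{ is positive and }T_U\notin cV\}.\]
Then $U\subseteq U'$, as $T_U\notin U\supseteq cU$. Also $T_U\notin cU'$, as $c$ preserves unions, so firmness gives $U'\in\mathscr D$. By the Bourbaki-Witt theorem, some $U\supseteq U_0$ in $\mathscr D$ satisfies $U'=U$. For any positive $V$, if $T_U\notin cV$ then $V\subseteq U$ and hence $T_U\notin V$. Thus $T_U\in C\setminus U_0$ is round.
\end{proof}

\subsection{The Spectrum}

The \emph{spectrum} of the system is the set $X$ of round primes, with the topology generated by the sets $X_s=X\cap P_s$. Its open sets are thus the traces of the positive sets.

\begin{thm}\label{TopRep}
The spectrum $X$ is locally compact and sober, and
\[F\vDash G\quad\Leftrightarrow\quad X_F\subseteq X^G\qquad\text{and}\qquad F\prec G\quad\Leftrightarrow\quad X_F\Subset X_G.\]
It is stably locally compact if and only if the system is stable.
\end{thm}

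\begin{proof}
Clearly $X$ is $T_0$. Given an irreducible closed set $Z\subseteq X$, let $T=\bigcup Z$. By irreducibility, each finite subset of $T$ is contained in a single member of $Z$. So $T$ is a round prime, and $T\in X_F$ precisely when $X_F$ meets $Z$. Thus $Z=\mathrm{cl}\{T\}$, showing that $X$ is sober.

For firm $C$ and positive $U$, Theorem~\ref{Separation} says that
\begin{equation}\label{Transfer}
C\cap X\subseteq U\qquad\Rightarrow\qquad C\subseteq U.
\end{equation}
As $C$ is compact in $P$, it follows that $C\cap X$ is compact in $X$. So if $F\prec G$ then, by Proposition~\ref{FirmExists}, a compact set lies between $X_F$ and $X_G$, and hence $X_F\Subset X_G$. Roundness gives $X_G=X_{G^\succ}$, so this also shows that $X$ is locally compact.

Certainly $F\vDash G$ implies $X_F\subseteq X^G$. Conversely, say $X_F\subseteq X^G$. For any $H\prec F$, take firm $C$ with $P_H\subseteq C\subseteq P_F$. Then $C\subseteq P^G$, by \eqref{Transfer}, so $H\vDash G$, by Proposition~\ref{Completeness}. Now \eqref{Exhaustion} gives $F\vDash G$.

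Thus $\vDash$ is the induced Scott relation, and \eqref{FiniteCover} applies to it. If $X_F\Subset X_G=X_{G^\succ}$ then $F\lhd G^\succ$, by \eqref{FiniteCover}, and so $F\prec G$, by \eqref{Gluing}.

It is now clear that the system is stable if $X$ is stably locally compact. Conversely, assume the system is stable and $O\Subset X_{\mathcal Q},X_{\mathcal R}$. Then $O$ is covered by finitely many sets $X_{F\cup F'}$ with $F\prec G\in\mathcal Q$ and $F'\prec G'\in\mathcal R$. For each of these, $F\cup F'\prec G,G'$, and stability gives $X_{F\cup F'}\Subset X_{G\cup G'}$. Hence $O\Subset X_{\mathcal Q}\cap X_{\mathcal R}$.
\end{proof}

\subsection{Recovery}

The next argument is the standard one, as in \cite{Bic21} and \cite{BK20}. It needs no choice.

\begin{thm}\label{Recovery}
If $(X_s)_{s\in S}$ is a subbasis of a core compact sober space $X$, then $x\mapsto S_x$ is a homeomorphism from $X$ onto the spectrum of the induced system. It takes each $X_s$ to the subbasic set with the same index.
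\end{thm}

\begin{proof}
Each $S_x$ is prime, and it is round because $X_G=X_{G^\succ}$. As $X$ is $T_0$ and $x\in X_s$ means $s\in S_x$, only surjectivity needs proof.

Take a round prime $T$ and let $Z=X\setminus\bigcup_{s\notin T}X_s$. We claim that $X_F$ meets $Z$ precisely when $F\subseteq T$. If $F\nsubseteq T$ then certainly $X_F\cap Z=\emptyset$. If $F\subseteq T$, take $H\in\F T$ with $X_H\Subset X_F$. Were $X_F$ disjoint from $Z$, we would have $H\vDash G$ for some finite $G\subseteq S\setminus T$, contradicting primeness. This proves the claim, which shows that $Z$ is non-empty and irreducible. So $Z=\mathrm{cl}\{x\}$ for some $x$, and the claim gives $S_x=T$.
\end{proof}

\section{Categorical Duality}

\subsection{The Categories}

The objects of $\mathbf{LSub}$ are the locally compact sober spaces with a given subbasis. Its morphisms are the \emph{partial maps}, by which we mean continuous functions defined on open subsets. If $X$ and $Y$ have subbases indexed by $S$ and $R$, then a partial map $\phi$ from $X$ to $Y$ gives a relation ${\sqsubset_\phi}\subseteq\F S\times\F R$, namely
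\[F\sqsubset_\phi G\qquad\Leftrightarrow\qquad X_F\Subset\phi^{-1}[Y_G].\]

The objects of $\mathbf{App}$ are the approximation systems. We use the same symbols for the relations in all of them.

\begin{dfn}
A \emph{morphism} from a system on $R$ to a system on $S$ is a relation ${\sqsubset}\subseteq\F S\times\F R$ such that, for all $E,F\in\F S$, $G,H\in\F R$ and $\mathcal H\in\F\F R$,
\begin{align*}
\tag{M0}\label{M0}F\sqsubset G\qquad&\Leftrightarrow\qquad F\lhd G^{\sqsupset\succ}.\\
\tag{M1}\label{M1}F\sqsubset G\lhd\mathcal H\qquad&\Rightarrow\qquad F\lhd\mathcal H^\sqsupset.\\
\tag{M2}\label{M2}F\sqsubset G\qquad&\Rightarrow\qquad F\lhd G^{\succ\sqsupset}.\\
\tag{M3}\label{M3}E\prec F\sqsubset G,H\qquad&\Rightarrow\qquad E\sqsubset G\cup H.
\end{align*}
Its composite with a morphism ${\sqsubset'}\subseteq\F R\times\F Q$ is defined by
\[F\mathrel{({\sqsubset}*{\sqsubset'})}G\qquad\Leftrightarrow\qquad F\lhd\{E\in\F S:\exists H\in\F R\ (E\sqsubset H\sqsubset'G)\}.\]
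\end{dfn}

That $\mathbf{App}$ is a category will follow from the next two results.

\subsection{The Functors}

\begin{thm}\label{Maps}
Let $X$ and $Y$ be the spectra of systems on $S$ and $R$. Then $\phi\mapsto{\sqsubset_\phi}$ is a bijection from the partial maps from $X$ to $Y$ onto the morphisms from $R$ to $S$.
\end{thm}

\begin{proof}
Consider families $(O_G)_{G\in\F R}$ of open subsets of $X$. Such a family defines a relation, by letting $F\sqsubset G$ mean $X_F\Subset O_G$, and local compactness gives $O_G=X_{G^\sqsupset}$. By Theorem~\ref{TopRep} and \eqref{WayBelow}, condition \eqref{M0} says exactly that $F\sqsubset G$ is equivalent to $X_F\Subset X_{G^\sqsupset}$. So these families correspond bijectively to the relations satisfying \eqref{M0}.

Under this correspondence, we claim that \eqref{M1}, \eqref{M2} and \eqref{M3} become
\begin{gather}
\label{O1}G\lhd\mathcal H\qquad\Rightarrow\qquad O_G\subseteq\bigcup_{H\in\mathcal H}O_H,\\
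\label{O2}O_G\subseteq\bigcup_{H\prec G}O_H,\\
\label{O3}O_G\cap O_H\subseteq O_{G\cup H}.
\end{gather}
For the first two, note that $\bigcup_{H\in\mathcal Q}O_H=X_{\mathcal Q^\sqsupset}$ for any $\mathcal Q\subseteq\F R$. By \eqref{FiniteCover}, this set contains $O_G$ precisely when $F\lhd\mathcal Q^\sqsupset$ for all $F\sqsubset G$. For the third, \eqref{O3} clearly implies \eqref{M3}. Conversely, any $T\in O_G\cap O_H$ contains some $F$ with $X_F\Subset O_G,O_H$, and also some $E\prec F$. Then \eqref{M3} gives $T\in X_E\subseteq O_{G\cup H}$.

It remains to match the families satisfying \eqref{O1}--\eqref{O3} with partial maps. Given $\phi$, the sets $O_G=\phi^{-1}[Y_G]$ satisfy these conditions, because the points of $Y$ are round primes. They determine $\phi$ by
\[\mathrm{dom}(\phi)=O_\emptyset\qquad\text{and}\qquad\phi(T)=\{r\in R:T\in O_{\{r\}}\}.\]
Conversely, given such a family, define $\phi$ by these formulas. By \eqref{O1}, $O_G\subseteq O_H$ whenever $H\subseteq G$. Together with \eqref{O3}, this shows that $T\in O_G$ precisely when $T\in O_\emptyset$ and $G\subseteq\phi(T)$. So $\phi(T)$ is prime, by \eqref{O1} with $\mathcal H=\one K$, and round, by \eqref{O2}. Thus $\phi$ maps into $Y$ and $\phi^{-1}[Y_G]=O_G$, which also proves continuity.
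\end{proof}

\begin{prp}\label{Composition}
For partial maps between spectra, ${\sqsubset_{\mathrm{id}}}={\prec}$ and
\[{\sqsubset_{\psi\circ\phi}}\ =\ {\sqsubset_\phi}*{\sqsubset_\psi}.\]
\end{prp}

\begin{proof}
The first equation is part of Theorem~\ref{TopRep}. Say $\phi$ goes from $X$ to $Y$ and $\psi$ from $Y$ to $Z$. Fix $G$, let $O=\phi^{-1}[\psi^{-1}[Z_G]]$ and let $\mathcal E$ consist of those $E$ with $E\sqsubset_\phi H\sqsubset_\psi G$ for some $H$. Local compactness of $Y$ and $X$ gives $O=X_{\mathcal E}$, and $X_E\Subset O$ for each $E\in\mathcal E$. By \eqref{FiniteCover}, $X_F\Subset O$ is therefore equivalent to $F\lhd\mathcal E$.
\end{proof}

So $\mathbf{App}$ is a category, with the relations $\prec$ as identities. We have a full and faithful contravariant functor $\mathsf{Sp}:\mathbf{App}\rightarrow\mathbf{LSub}$, taking a system to its spectrum and $\sqsubset_\phi$ to $\phi$. By Theorem~\ref{Recovery}, the last two results apply to all objects of $\mathbf{LSub}$. So we also have a contravariant functor $\mathsf{Ab}:\mathbf{LSub}\rightarrow\mathbf{App}$, taking a subbasis to its induced system and $\phi$ to $\sqsubset_\phi$.

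\subsection{The Natural Isomorphisms}

\begin{thm}\label{Duality}
The categories $\mathbf{LSub}$ and $\mathbf{App}$ are dual. More precisely, $\mathsf{Ab}\,\mathsf{Sp}$ is the identity functor and $\lambda_X(x)=S_x$ defines a natural isomorphism from the identity functor to $\mathsf{Sp}\,\mathsf{Ab}$. Stably locally compact spaces correspond to stable systems.
\end{thm}

\begin{proof}
By Theorems~\ref{TopRep} and~\ref{Maps}, $\mathsf{Ab}\,\mathsf{Sp}$ is the identity and the stable objects correspond. By Theorem~\ref{Recovery}, each $\lambda_X$ is a homeomorphism preserving the indexed subbasis. So, for any partial map $\phi$ from $X$ to $Y$, the map $\lambda_Y\circ\phi\circ\lambda_X^{-1}$ gives the same relation as $\phi$. It is therefore $\mathsf{Sp}(\mathsf{Ab}(\phi))$, which proves naturality.
\end{proof}

\begin{rmk}
By Proposition~\ref{CoverRelations} and Example~\ref{TightRound}, a cover relation gives a stable system whose spectrum is its tight spectrum, and \eqref{WayBelow} shows that $F\vdash G$ means $X_F\Subset X^G$. The morphism attached to $\phi$ in \cite{BK20} is the relation $X_F\Subset\phi^{-1}[Y^G]$, which in our terms is $F\lhd(\one G)^{\sqsupset_\phi}$. This translates the duality of \cite{BK20} into the part of Theorem~\ref{Duality} where the spaces are stable and the subbases cover them.

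Total maps are also easy to single out. As $X=X_{\emptyset^\succ}$, the map $\phi$ is total precisely when $F\prec\emptyset$ implies $F\sqsubset_\phi\emptyset$.
\end{rmk}

\section{Optimality}

\subsection{Tight Spectra}

One might hope to keep the tight spectrum and merely find a better relation. This cannot be done for any space that is not stable.

\begin{thm}\label{TightLimit}
For a locally compact sober space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is stably locally compact.
\item For every subbasis $S\subseteq\mathsf OX$ covering $X$, there is a relation on $\F S$ whose non-empty tight sets are precisely the sets $S_x$, for $x\in X$.
\end{enumerate}
\end{thm}

\begin{proof}
If (1) holds then the relation $\bigcap F\Subset\bigcup G$ works, by \cite[Theorem 3.13]{BK20}. Suppose instead that $O\Subset M,N$ but some open cover of $M\cap N$ has no finite subfamily covering $O$. Take an ultrafilter $\mathscr U\ni O$ on $X$ containing no member of this cover, and let $C$ be its set of limits. Then $C\cap M\cap N=\emptyset$. However, $C$ meets $M$. Otherwise the open sets outside $\mathscr U$ would cover $M$, and finitely many would cover $O\in\mathscr U$. Likewise, $C$ meets $N$.

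Let $S$ consist of the open sets which meet $C$ or lie outside $\mathscr U$. This is a basis, as all open neighbourhoods of a point in $C$ are of the first kind, and all small enough ones of any other point are of the second. Moreover,
\[T=S\cap\mathscr U=\bigcup_{x\in C}S_x\neq\emptyset.\]
Let $\vdash$ be any relation making every $S_x$ tight. We claim that $T$ is tight too. If $T$ meets $G$ then so does some $S_x\subseteq T$, which gives $F\in\F T$ with $F\vdash G$. Conversely, say $T\supseteq F\vdash G$. Tightness of the sets $S_x$ gives $\bigcap F\subseteq\bigcup G$, so $\bigcup G\in\mathscr U$ and $T$ meets $G$. This proves the claim.

If we had $T=S_y$ then $y$ would be a limit of $\mathscr U$ lying in every open set that meets $C$. This would give $y\in C\cap M\cap N$, which is impossible. So (2) fails.
\end{proof}

\subsection{Bounded Intersections}

Alternatively, one might hope to change the spectrum but keep the cover relation, or to add only a bounded part of $\prec$. The case $n=1$ below rules out the former, and the general case rules out the latter. The construction elaborates \cite[Example 3.20]{BK20}.

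\begin{thm}\label{Width}
For each $n\geq1$, there are $2^{\aleph_0}$ pairwise non-homeomorphic locally compact sober spaces $X$, with subbases indexed by one countable set $S$, which agree on the truth of
\begin{enumerate}
\item $X_F\subseteq X_{\mathcal G}$, for all $F\in\F S$ and $\mathcal G\in\F\F S$, and
\item $X_F\Subset X_{\mathcal G}$, whenever each member of $\mathcal G$ also has at most $n$ elements.
\end{enumerate}
\end{thm}

\begin{proof}
For $m>n$, let $A_m$ be the disjoint union of $\mathbb N$ and the power set of $\top=\{1,\ldots,m\}$. Give it the subbasis consisting of $\{k\}$ and $A_m\setminus\{k\}$, for $k\in\mathbb N$, and $\mathbb N\cup\{J\subseteq\top:i\in J\}$, for $i\in\top$. Let $B_m=A_m\setminus\{\top\}$, with the restricted subbasis.

A finite intersection of subbasic sets in $A_m$ is empty, a singleton $\{k\}$, or
\[V_{E,I}=(\mathbb N\setminus E)\cup\{J:I\subseteq J\subseteq\top\},\]
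for some finite $E\subseteq\mathbb N$ and $I\subseteq\top$. As $E$ varies, these form a neighbourhood base at $I$, and any two differ by a finite set. So $V_{E,I}$ is compact, as is $V_{E,I}\cap B_m$ when $I\neq\top$. Thus $A_m$ and $B_m$ are compact and locally compact. They are sober, as an irreducible closed set is either a clopen singleton $\{k\}$ or a finite $T_0$ space of subsets of $\top$.

For $D\subseteq\{m:m>n\}$, let $X(D)$ be the topological sum of the $B_m$ with $m\in D$ and the $A_m$ with $n<m\notin D$. Give it the union of their subbases, whose index set does not depend on $D$. The non-trivial connected components of its specialisation order have size $2^m-1$ for $m\in D$ and $2^m$ for $n<m\notin D$. So the homeomorphism type of $X(D)$ determines $D$.

Given finitely many subbasic sets, the point $\top\in A_m$ lies in the same ones as all but finitely many $k\in\mathbb N\subseteq A_m$. Hence (1) does not depend on $D$. In (2), if $\emptyset\notin\mathcal G$ then $X_{\mathcal G}$ is compact, as $n<m$ in every summand, and (2) reduces to (1). If $\emptyset\in\mathcal G$ then $X_{\mathcal G}$ is the whole space, and (2) holds precisely when $F\neq\emptyset$.
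\end{proof}

\subsection{Local Compactness}

No finitary encoding can handle all subbases of all sober spaces. Indeed, the $2^{2^{\aleph_0}}$ subspaces of $2^{\mathbb N}$ are sober, and no two are isomorphic over the coordinate subbasis, whereas $\F\mathbb N$ carries only $2^{\aleph_0}$ countable sequences of finitary relations.

For dualities of the present kind, we can say more. An open set $O$ is the same thing as a partial map to a one-point space. Both here and in \cite{BK20}, it is recorded by $\kappa(O)=\{F:X_F\Subset O\}$. These records grow with $O$, they recover $O$ as a union, and they are closed under directed unions, owing to the form of their axioms. These features alone force local compactness, by an observation in the spirit of Day and Kelly \cite{DK70}.

\begin{prp}\label{Necessity}
Let $(U_a)_{a\in A}$ be open sets in a sober space $X$. Suppose that $\kappa$ is an order preserving map from $\mathsf OX$ to subsets of $A$, that its range is closed under directed unions, and that $O=\bigcup_{a\in\kappa(O)}U_a$ for all open $O$. Then $X$ is locally compact.
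\end{prp}

\begin{proof}
Take $a\in\kappa(O)$ and an open cover of $O$. Let $\mathscr N$ consist of the finite unions from the cover. Then $\bigcup_{N\in\mathscr N}\kappa(N)=\kappa(M)$ for some open $M$, and the union formula gives $M=\bigcup\mathscr N\supseteq O$. So $a\in\kappa(N)$ for some $N\in\mathscr N$, and hence $U_a\subseteq N$. This shows that $U_a\Subset O$, so $X$ is core compact. By Theorems~\ref{Recovery} and~\ref{TopRep}, it is locally compact.
\end{proof}

This does not exclude encodings of other kinds for special classes of spaces that are not locally compact, such as Wallman's \cite{Wal38} for compact $T_1$ spaces.

\subsection{Choice}

From now on we work in $\ZF$. On the point-free side, our axioms are complete without any choice.

\begin{prp}
Every approximation system is induced by a generating family of a continuous frame.
\end{prp}

\begin{proof}
By the constructive theorem of Cederquist and Coquand \cite{CC00}, there is a bounded distributive lattice generated by elements $(d_s)_{s\in S}$ with $F\vDash G$ equivalent to $\bigwedge_{f\in F}d_f\leq\bigvee_{g\in G}d_g$. Let $M$ be its frame of ideals and $p_s$ the principal ideal of $d_s$. Then $p_F\ll p_F$, and $F\lhd\mathcal Q$ is equivalent to $p_F\leq p_{\mathcal Q}$. As in Proposition~\ref{Operator}, $cp_{\mathcal Q}=p_{\mathcal Q^\succ}$ defines a join preserving operator on $M$ with $ccu=cu\leq u$.

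Its range $L$ is closed under joins. The map $c:M\rightarrow L$ is right adjoint to the inclusion, so it also preserves meets. Thus $L$ is a frame generated by $a_s=cp_s$, and $a_{\mathcal Q}=cp_{\mathcal Q}=a_{\mathcal Q^\succ}$. If $F\prec G$ then $a_F\leq p_F\leq a_G$, so $a_F\ll a_G$ in $L$. Hence $L$ is continuous. Next, $a_F\leq a^G$ is equivalent to $p_{F^\succ}\leq p^G$, and so to $F\vDash G$, by \eqref{Inclusion} and \eqref{Exhaustion}. Finally, $a_F\ll a_G=a_{G^\succ}$ implies $F\lhd G^\succ$, by \eqref{FiniteCover}, and hence $F\prec G$.
\end{proof}

So choice is only needed to find points. The following shows that dependent choice cannot be avoided there. The idea is to build a dense order in which each finer subdivision requires one more step of a dependent choice.

\begin{thm}\label{PointsDC}
If every continuous frame is spatial then $\DC$ holds.
\end{thm}

\begin{proof}
Let $\rho$ be a relation on a non-empty set in which every element has a $\rho$-successor. A \emph{path} is a finite sequence in which each entry is a $\rho$-successor of the one before. Every path extends to paths of all greater lengths. We must find an infinite sequence of this kind.

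For dyadic rationals $d\leq e$ in $(0,1)$, let $\ell(d,e)$ be the least $n\geq0$ such that $[d,e]$ contains a multiple of $2^{-n}$. Then
\begin{equation}\label{Level}
d\leq f\leq e\qquad\Rightarrow\qquad\ell(d,e)=\min\{\ell(d,f),\ell(f,e)\}.
\end{equation}
Let $B$ consist of the pairs $(d,t)$, where $d\in(0,1)$ is dyadic and $t$ is a path of length at least $\ell(d,d)$. Define
\[(d,t)<(e,u)\quad\Leftrightarrow\quad d<e\text{ and }t,u\text{ have the same first }\ell(d,e)\text{ entries}.\]
By \eqref{Level}, these entries exist and $<$ is transitive. Every $(d,t)$ lies above $(d/2,v)$, for any long enough extension $v$ of $t$.

The order is also dense. Given $(d,t)<(e,u)$, let $f=(d+e)/2$. If $\ell(d,f)=\ell(d,e)$, let $v$ be a long enough extension of $u$. Otherwise $\ell(f,e)=\ell(d,e)$, and we let $v$ be a long enough extension of $t$. In both cases $(d,t)<(f,v)<(e,u)$.

For $U\subseteq B$, put $U^>=\{a:\exists b\in U\ (a<b)\}$, and write $b^>$ for $\{b\}^>$. Transitivity and density give $U^{>>}=U^>$. The sets $U=U^>$ form a complete lattice $L$ with top $B^>\neq\emptyset$, in which joins are unions and $U\wedge V=(U\cap V)^>$. As $U\mapsto U^>$ preserves unions, $L$ is a frame. It is continuous, since $U=\bigcup_{b\in U}b^>$ and $b^>\ll U$ for all $b\in U\in L$.

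By assumption, we may identify $L$ with the topology of some space, which is non-empty as $L$ is non-trivial. Fix a point $x$ and let $\Phi$ consist of those $b\in B$ for which the open set $b^>$ contains $x$. As $B^>=\bigvee_{b\in B}b^>$, the set $\Phi$ is non-empty. As
\[a^>\wedge b^>=\bigvee\{z^>:z<a\text{ and }z<b\},\]
any two members of $\Phi$, equal or not, have a strict common lower bound in $\Phi$.

Let $r$ be the infimum of the first coordinates in $\Phi$, which is therefore not attained. Let $r_n$ be the least multiple of $2^{-n}$ greater than $r$, and put
\[\Phi_n=\{(d,t)\in\Phi:d<r_n\}.\]
These sets are non-empty and decreasing, and $\ell(d,e)>n$ whenever $r<d\leq e<r_n$. So the paths occurring in $\Phi_n$ have length greater than $n$. Any two members of $\Phi_n$ have a common lower bound in $\Phi_n$, so these paths all have the same first $n$ entries. Call this initial segment $t_n$. As $\Phi_{n+1}\subseteq\Phi_n$, each $t_{n+1}$ extends $t_n$, and $\bigcup_nt_n$ is the required sequence.
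\end{proof}

\begin{thm}\label{Choice}
In $\ZF$, the following are equivalent.
\begin{enumerate}
\item $\BPI+\DC$.
\item The duality in Theorem~\ref{Duality}.
\item Every approximation system is induced by a subbasis of a locally compact sober space.
\item Every continuous frame is spatial.
\end{enumerate}
The following are also equivalent in $\ZF$.
\begin{enumerate}
\setcounter{enumi}{4}
\item $\BPI$.
\item The duality in Theorem~\ref{Duality}, for stable systems and spaces.
\item Every cover relation is the relation $X_F\Subset X^G$ on a subbasis of a stably locally compact space.
\end{enumerate}
\end{thm}

\begin{proof}
We have proved that (1) implies (2), which clearly implies (3).

Assume (3) and let $L$ be a continuous frame. The system induced by $L$, as a generating family of itself, is also induced by a subbasis $(X_a)_{a\in L}$ of a locally compact space $X$. As the Scott relations agree, $a\mapsto X_a$ is an order embedding that preserves finite meets and finite joins. Say $x\in X_a$ and $a=\bigvee A$. Take $F\in\F L$ with $x\in X_F\Subset X_a$. Then $\bigwedge F\ll a$, so $F\vDash G$ for some finite $G\subseteq A$, and $x\in X^G$. Thus all joins are preserved. As its range is a subbasis, the map is onto $\mathsf OX$, proving (4).

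Assume (4). Theorem~\ref{PointsDC} gives $\DC$. The ideals of a non-trivial Boolean algebra form a non-trivial continuous frame, and the elements whose principal ideals contain a given point form an ultrafilter. So $\BPI$ holds too, proving (1).

We did not use $\DC$ for stable systems, so (5) implies (6). By Proposition~\ref{CoverRelations} and \eqref{WayBelow}, (6) implies (7). Finally, assume (7) and let $S$ be a non-trivial Boolean algebra. The relation $\bigwedge F\leq\bigvee G$ is a cover relation $\vdash$, since here $\Vdash$ equals $\vdash$, (C1) and (C3) follow from \eqref{Distributivity}, and (C2) holds with $\mathcal H=\one G$. As $\emptyset\nvdash\emptyset$, the space representing it has a point $x$. Then $S_x$ is an ultrafilter, proving (5).
\end{proof}

If $\ZF$ is consistent then $\BPI$ does not imply $\DC$ \cite{HL71}, and $\BPI+\DC$ does not imply the axiom of choice \cite{Pin77}. So, over $\ZF$, the duality for all locally compact sober spaces is strictly stronger than its stable case, and strictly weaker than the axiom of choice.

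\end{document}
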